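\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\logsim}{\approx_{\rm log}}
\newcommand{\halmoss}{\hfill$\Diamond$}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\begin{document}
\title[Exact and variational asymptotics for gaps]{Exact and variational
tail asymptotics in the inhomogeneous longest gap problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
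Let $D$ be the time at which the first gap of length $\ell$ starts in a
Poisson process with rate $\mu(t)$. Asmussen, Ivanovs and R\o nn-Nielsen
found the logarithmic asymptotics of $\PP(D>t)$ for decreasing rates under a
regular variation condition. We show that an entropy minimization gives the
logarithmic asymptotics whenever the tail is lighter than exponential, with no
further assumption on $\mu$. We then obtain exact asymptotics, up to a constant
or periodic factor, for a class containing all log-convex rates tending to $0$
and all logarithmico-exponential rates. For the vanishing rates in this class,
the initial shape of $\mu$ affects the tail only through a constant if and only
if $\int^\infty \dd t/\log^2\mu(t)=\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intr}
Let $\N$ be a Poisson process on $(0,\infty)$ with rate function $\mu(t)$ and
epochs $T_1<T_2<\cdots$, and put $T_0=0$. Our subject is the tail of
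\[D\ =\ \min\{T_n:\,T_{n+1}-T_n\ge\ell\},\]
where $\ell>0$ is fixed. Thus $D>t$ means that the longest gap in
$(0,t+\ell)$ is shorter than $\ell$. In reliability terms, $D+\ell$ is the time
needed for a task of size $\ell$ which is restarted at each epoch.

Let $\gamma(t)>0$ be the root of
\begin{equation}\label{eq:gamma}
\int_0^\ell\mu(t)\,\e^{(\gamma(t)-\mu(t))s}\,\dd s\ =\ 1,\qquad\text{and put}
\quad\Gamma(t)=\int_{t_0}^t\gamma(s)\,\dd s
\end{equation}
for some large $t_0$. For a constant rate, renewal theory gives
$\PP(D>t)\sim c\,\e^{-\gamma t}$, see \cite{A5}. The inhomogeneous problem was
taken up by Asmussen, Ivanovs and R\o nn-Nielsen \cite{AIR}, whose numbering we
quote from the arXiv version. Their Theorem~5.1 concerns eventually
non-increasing rates such that $-\sum_{i\le n}\log\mu(ic)\sim c^\rho f_0(n)$ for
all $c>0$, where $f_0$ is regularly varying with index $\alpha$ and
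$f_0(t)/t\to\infty$. It states that
$-\log\PP(D>t)\sim\ell^{\rho-\alpha}f_0(t)$. They also give logarithmic
asymptotics when $\mu(t)$ has a positive limit, and for regular rates tending to
$\infty$. The subsequent paper \cite{AIS} deals with the typical size of the
longest gap for power rates, and not with a fixed $\ell$.

We improve the theorem of \cite{AIR} in two directions. In
Section~\ref{sec:log} we remove its hypotheses. For every rate function,
Theorem~\ref{thm:var} compares $-\log\PP(D>t)$ with the least relative entropy
of an intensity giving mass at least one to each interval of length $\ell$. The
two are asymptotically equivalent whenever the tail is lighter than exponential.
For non-increasing rates, Theorem~\ref{thm:mono} places $-\log\PP(D>t)$ between
$\Gamma(t)$ and $\Gamma(t+2\ell)$, up to $\Oh(1)$.

In Section~\ref{sec:exact} we pass from logarithmic to exact asymptotics. For
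instance, Theorem~\ref{thm:A} shows for every log-convex $\mu(t)\to0$ that
\begin{equation}\label{eq:intro}
\PP(D>t)\ \sim\ \psi\Bigl(t+\int_{t_0}^t\frac{\dd s}{\ell\gamma(s)}\Bigr)\,
\frac{\sqrt{\mu(t)}}{|\log\mu(t)|}\,\e^{-\Gamma(t)},
\end{equation}
where $\psi$ is positive and $\ell$-periodic, and is constant if
$\int^\infty\dd t/\log^2\mu(t)=\infty$. This covers the three short-tailed
examples of \cite{AIR}. Two companion results treat very fast decay and rates
which do not vanish. Together they cover every rate which is given for large $t$
by a finite formula in algebraic operations, $\exp$ and $\log$. Some smoothness
is needed: \eqref{eq:intro} is false for general monotone rates. We do not
evaluate the constants or periodic factors, which depend on the whole of $\mu$.
Section~\ref{sec:memory} shows that the integral test is sharp, and
Section~\ref{sec:restart} gives consequences for \textsc{restart} problems.

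Our approach to exact asymptotics has its roots in number theory. For $\ell=1$
and $\mu(t)=1/t$, equation \eqref{eq:volterra} below is that of the Dickman
function, and \eqref{eq:intro} then follows from de Bruijn's results
\cite{dB50,dB51}; see the survey \cite{Moree}. The idea of dividing by a special
solution and studying the resulting averaging equation is de Bruijn's
\cite{dB50}. He also discovered a transition from convergent to asymptotically
periodic solutions, for the equation $x^{-a}y'(x)+y(x)-y(x-1)=0$ \cite{dB49}.
Theorem~\ref{thm:mono} extends bounds for the Dickman function from \cite{EMST}.
For runs in Bernoulli trials with slowly changing parameters, the analogue of
$\Gamma$ appears on the logarithmic scale in \cite{HLR}.

\subsubsection*{Preliminaries}
As in \cite{AIR}, a rate function is locally integrable on $[0,\infty)$ and
positive a.e., so that $\PP(D>t)>0$ for all $t$. We write
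$M(a,b)=\int_a^b\mu$ and
\[V(t)=-\log\mu(t).\]
The relation $x(t)\logsim y(t)$ stands for $\log x(t)\sim\log y(t)$. We call a
function $\epsilon$ \emph{summable} if
$\sum_{n\ge n_0}\sup_{[n,n+1]}|\epsilon|<\infty$ for some $n_0$. The symbol
$\Err$ denotes a summable function and $c,C$ denote positive constants, all of
which may change from line to line.

The theorems are stated for general $\ell$, but \emph{in Section~\ref{sec:first},
in the lemmas and in all proofs we take $\ell=1$}. This loses nothing: the process
$\N/\ell$ has rate $\ell\mu(\ell t)$, its first unit gap starts at $D/\ell$, and
its root in \eqref{eq:gamma} is $\ell\gamma(\ell t)$.

\section{First calculations}\label{sec:first}
The event $D>t$ occurs exactly when $\N$ meets $(s,s+1)$ for every
$s\in[0,t]$. Put
\[F(t)=\e^{M(0,t)}\PP(D>t-1),\qquad f(t)=\mu(t)F(t),\qquad t\ge0.\]
The following is an integrated form of the delay equation in \cite{AIR}. Its
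advantage is that the kernel is positive.

\begin{Prop}\label{prop:volterra}
For $t\ge1$ we have $F(t)=\int_{t-1}^tf$, and hence
\begin{equation}\label{eq:volterra}
f(t)=\mu(t)\int_{t-1}^tf(s)\,\dd s,\qquad
\PP(D>t)=\e^{-M(0,t+1)}\int_t^{t+1}f(s)\,\dd s.
\end{equation}
The hazard rate of $D$ is $\lambda(t)=f(t)/F(t+1)$.
\end{Prop}
\begin{proof}
We have $D>t-1$ if and only if the last epoch $s$ before $t$ lies in $(t-1,t)$
and $D>s-1$. The latter event is determined by $\N\cap(0,s)$, so Slivnyak's
formula gives
\[\PP(D>t-1)=\int_{t-1}^t\PP(D>s-1)\,\e^{-M(s,t)}\mu(s)\,\dd s.\]
This is the first claim. Differentiating
$-\log\PP(D>t)=M(0,t+1)-\log F(t+1)$ gives the last.
\end{proof}

In particular, $F$ is positive and continuous on $[1,\infty)$.

\begin{Lemma}\label{lem:comp}
Let $\varphi$ be locally integrable. If $\varphi\le0$ on $[T-1,T]$ and
$\varphi(t)\le\mu(t)\int_{t-1}^t\varphi$ for $t\in(T,T']$, then $\varphi\le0$ on
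$(T,T']$.
\end{Lemma}
\begin{proof}
The function $I(t)=\int_T^t\varphi^+$ satisfies $I'\le\mu I$ a.e.\ and $I(T)=0$.
Hence $I=0$ by Gronwall's inequality, and $\varphi\le\mu I=0$.
\end{proof}

If $\tilde\mu=\mu$ for large $t$, the lemma gives $cf\le\tilde f\le Cf$ for large
$t$. So changing the rate on a bounded interval changes $\log\PP(D>t)$ by
$\Oh(1)$, as was shown in \cite[Prop.~5.1]{AIR}.

Finally, define
\[K(w)=\log\int_0^1\e^{wy}\,\dd y=w-\kappa(w),\qquad
\kappa(w)=\log\frac{w}{1-\e^{-w}}.\]
Then $K$ is an increasing bijection of $\RR$, and \eqref{eq:gamma} says that
\begin{equation}\label{eq:g}
g:=\gamma-\mu=K^{-1}(V).
\end{equation}
It implies $\gamma\e^{-\gamma}=\mu\e^{-\mu}$. If $\mu\to0$, then
$\gamma=V+\log V+\oh(1)$.

\section{Logarithmic asymptotics}\label{sec:log}

\subsection{Arbitrary rates}
Call an integrable function $\nu\ge0$ on $[0,t+\ell]$ \emph{admissible} if
$\int_s^{s+\ell}\nu\ge1$ for all $s\in[0,t]$, and let
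\[J(t)\ =\ \inf_{\nu\text{ admissible}}\ \int_0^{t+\ell}
\Bigl(\nu\log\frac{\nu}{\mu}-\nu+\mu\Bigr).\]

\begin{Th}\label{thm:var}
For every rate function and every $t\ge0$ it holds with
$n=\lceil t/\ell\rceil+1$ that
\[J(t)\ \le\ -\log\PP(D>t)\ \le\
J(t)+2n\log\Bigl(2+\frac{J(t)}{n}\Bigr)+10n.\]
Consequently, $-t^{-1}\log\PP(D>t)\to\infty$ if and only if $J(t)/t\to\infty$, and
then $\PP(D>t)\logsim\e^{-J(t)}$. This is the case whenever $M(t,t+\ell)\to0$.
\end{Th}

The first inequality is a standard convexity argument, cf.\ \cite{Csiszar}. For
the second we use the grid of short intervals from \cite[Lemma~5.1]{AIR}, but we
lay it out in the time scale of $\nu$ and shift it at random.

\begin{proof}
Let $A=\{D>t\}$. By Slivnyak's formula, the intensity of $\N$ given $A$ is
\[\nu(x)=\mu(x)\,\PP\bigl(\N\cup\{x\}\in A\bigr)/\PP(A).\]
It is admissible. Since $A$ is increasing, $\chi=\log(\nu/\mu)$ is non-negative
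and bounded. With sums and integrals over $[0,t+1]$, Jensen's inequality yields
\[\exp\int\chi\nu\ \le\ \EE\Bigl[\exp\sum_{x\in\N}\chi(x)\Bigm|A\Bigr]
\ \le\ \frac1{\PP(A)}\exp\int(\e^\chi-1)\mu.\]
Thus $J(t)\le-\log\PP(A)$.

For the other direction, let $B(t)$ be the infimum of $\int\nu\log^+(\nu/\mu)$
over admissible $\nu$. Cut $[0,t+1]$ at the integers into $n$ cells. Given an
admissible $\nu$, keep in each cell only its first and its last unit of mass (all
of it if the mass is at most $2$). The result $\nu_1\le\nu$ has mass at most $2n$.
It is admissible, because $[s,s+1]$ consists of a final part of one cell and an
initial part of the next. Hence the infimum $B(t)$ may be restricted to mass at
most $2n$. Moreover, $x\log x-x+1$ is non-negative and increases on $[1,\infty)$,
so $\nu_1\log^+(\nu_1/\mu)\le\nu\log(\nu/\mu)-\nu+\mu+\nu_1$. This gives
\begin{equation}\label{eq:BJ}
B(t)\le J(t)+2n.
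\end{equation}

Now let $\nu$ be admissible with mass $m\le2n$, and put $\Phi(x)=\int_0^x\nu$. For
$\epsilon\in(0,1/2]$ and $\vartheta\in[0,1-\epsilon)$ consider those of the
disjoint intervals
\[I_j=\bigl(\vartheta+j(1-\epsilon),\ \vartheta+j(1-\epsilon)+\epsilon\bigr),
\qquad j\in\mathbb Z,\]
which lie in $(0,m)$. Every open unit interval in $(0,m)$ contains one of them.
By admissibility, $A$ therefore occurs if $\N$ meets each $A_j=\Phi^{-1}(I_j)$.
Since $\int_{A_j}\nu=\epsilon$, Jensen's inequality gives
\[\int_{A_j}\mu\ \ge\ \int_{A_j}\nu\,\e^{-\log^+(\nu/\mu)}\ \ge\
\epsilon\exp\Bigl\{-\frac1\epsilon\int_{A_j}\nu\log^+\frac\nu\mu\Bigr\}.\]
Using independence and $1-\e^{-x}\ge x/2$ on $[0,1]$, we get
\[-\log\PP(A)\ \le\ \sum_j\Bigl(\log\frac2\epsilon+
\frac1\epsilon\int_{A_j}\nu\log^+\frac\nu\mu\Bigr).\]
Take $\vartheta$ uniformly distributed. The mean number of intervals is at most
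$m/(1-\epsilon)$, and a given point is covered with probability at most
$\epsilon/(1-\epsilon)$. Thus
\begin{equation}\label{eq:PB}
-\log\PP(D>t)\ \le\ \frac{B(t)+2n\log(2/\epsilon)}{1-\epsilon}.
\end{equation}
Put $x=J(t)/n$ and $\epsilon=1/(2+x)$. By \eqref{eq:BJ}, the right-hand side is
at most
\[\Bigl(1+\frac1{1+x}\Bigr)\Bigl(J(t)+2n\log\bigl(2\e(2+x)\bigr)\Bigr).\]
Since $\log(2\e(2+x))\le(1+x)\log4\e$ and $1+2\log2\e+2\log4\e<10$, the second
inequality follows. The asymptotic statements are immediate, the last one because
$\PP(D>t)\le\prod_{0\le i\le t}M(i,i+1)$.
\end{proof}

\begin{Rem}\rm
Constant rates show that little can be improved here. Take $\ell=1$. If
$\mu\ge1$, then $J=0$, so the equivalence does not extend to exponential tails.
If $\mu$ is small, then $J(t)\le(t+1)V$, whereas $\gamma=V+\log V+\oh(1)$ as
$\mu\to0$. So an error term of order $n\log(J/n)$ cannot be avoided.\halmoss
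\end{Rem}

It is observed in \cite[Rem.~5.1]{AIR} that equivalent rates give the same
logarithmic asymptotics in the short-tailed examples considered there. This holds
in general, and under a weaker assumption.

\begin{Cor}
If $\mu(t)\to0$ and $\tilde\mu(t)\logsim\mu(t)$, then
$\PP(\tilde D>t)\logsim\PP(D>t)$.
\end{Cor}
\begin{proof}
Theorem~\ref{thm:var}, \eqref{eq:BJ} and \eqref{eq:PB} give
$-\log\PP(D>t)\sim B(t)$ and $t=\oh(B(t))$ for any rate tending to $0$. Given
$\epsilon>0$, we may replace both rates by $1$ on a bounded interval so that
$\mu\le1$ and $\tilde\mu\ge\mu^{1+\epsilon}$ everywhere. As $-\nu\log\nu\le1$,
\[\nu\log^+\frac\nu{\tilde\mu}\ \le\
\nu\log^+\frac\nu\mu+\epsilon\nu\log\frac1\mu\ \le\
(1+\epsilon)\nu\log^+\frac\nu\mu+\epsilon.\]
Hence $\tilde B(t)\le(1+\epsilon)B(t)+\epsilon(t+1)$, and we conclude by symmetry.
\end{proof}

\subsection{Non-increasing rates}

\begin{Th}\label{thm:mono}
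If $\mu$ is eventually non-increasing, then for large $t$
\[\Gamma(t)-C\ \le\ -\log\PP(D>t)\ \le\ \Gamma(t+2\ell)+C.\]
\end{Th}
\begin{proof}
Let $\varphi(t)=\exp\{-\int_{t_0}^tg\}$. By \eqref{eq:g}, $g$ is non-decreasing, so
\[\frac{\varphi(t-y)}{\varphi(t)}\ \le\ \e^{g(t)y}\ \le\
\frac{\varphi(t+1-y)}{\varphi(t+1)},\qquad y\in[0,1].\]
Multiplying by $\mu(t)$ and integrating over $y$, we obtain
\begin{equation}\label{eq:supersub}
\mu(t)\int_{t-1}^t\varphi(s)\,\dd s\le\varphi(t),\qquad
\mu(t)\int_{t-1}^t\varphi(s+1)\,\dd s\ge\varphi(t+1).
\end{equation}
Lemma~\ref{lem:comp} now gives $c\varphi(t+1)\le f(t)\le C\varphi(t)$. As $g$ is
bounded below, it follows that $c\varphi(t+2)\le\int_t^{t+1}f\le C\varphi(t)$.
Insert this in \eqref{eq:volterra} and use that $\mu$ is eventually bounded.
\end{proof}

In particular, $\PP(D>t)\logsim\e^{-\Gamma(t)}$ as soon as
$\Gamma(t+\ell)\sim\Gamma(t)$. This contains \cite[Thm.~5.1]{AIR}, whose
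assumptions give
$\Gamma(t)\sim\sum_{i\le t/\ell}V(i\ell)\sim\ell^{\rho-\alpha}f_0(t)$.

\section{Exact asymptotics}\label{sec:exact}

\subsection{Exponential and long tail}
When a monotone rate does not vanish, $\e^{-\Gamma(t)}$ needs no correction.

\begin{Prop}\label{prop:long}
If $\mu$ is eventually monotone with limit in $(0,\infty]$, then
$\PP(D>t)\sim C\e^{-\Gamma(t)}$ for some $C\in(0,\infty)$.
\end{Prop}
\begin{proof}
Suppose first that the limit is finite, and put $h=f/\varphi$ with $\varphi$ as
above. If $\mu$ is non-increasing, then by \eqref{eq:supersub} and
Lemma~\ref{lem:comp} the supremum of $f/\varphi$ over $[t-1,t]$ is non-increasing
in $t$, and the infimum of $f/\varphi(\cdot+1)$ is non-decreasing. If $\mu$ is
non-decreasing, the inequalities \eqref{eq:supersub} are reversed and the two
ratios change places. Since $\varphi(t+1)/\varphi(t)\to\e^{-g(\infty)}$, in both
cases the supremum and infimum of $h$ over $[t-1,t]$ have limits
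$h_+,h_-\in(0,\infty)$. By \eqref{eq:volterra},
\[h(t)=\int_0^1h(t-y)\,\mu(\infty)\e^{g(\infty)y}\,\dd y+\oh(1),\]
where the kernel is a probability density bounded away from $0$ and $\infty$.
Choose $t_n\to\infty$ with $h(t_n)\to h_+$. Then
$\int_{t_n-1}^{t_n}|h-h_+|\to0$. Since
$|h(t)-h_+|\le C\int_{t-1}^t|h-h_+|+\oh(1)$, Gronwall's inequality gives
$\sup_{[t_n,t_n+1]}|h-h_+|\to0$. Hence $h_-=h_+$, and \eqref{eq:volterra} yields
the claim.

Now let $\mu\uparrow\infty$, so that $\gamma\downarrow0$. Put
$p(t)=\mu(t)\e^{-M(t,t+1)}$ and $q=\mu\e^{-\mu}\ge p$. Almost everywhere,
\[\frac{\dd}{\dd t}\e^{-M(t,t+1)}=p(t)-\mu(t+1)\e^{-M(t,t+1)}\le p(t)-q(t+1),\]
and integration shows that $\int^\infty(q-p)<\infty$. We have
$\gamma=q\e^\gamma$ and $\lambda(t)=p(t)\exp\int_{t-1}^t\lambda$. Here
$\int_{t-1}^t\lambda\to0$, because $\mu\to\infty$ implies
$\PP(D>t)\sim\PP(D>t-1)$ by \cite[Prop.~4.1(i)]{AIR}. As $q\to0$, for large $t$
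\[|\lambda(t)-\gamma(t)|\ \le\ 2\bigl(q(t)-p(t)\bigr)+
\frac12\int_{t-1}^t|\lambda-\gamma|+\gamma(t-1)-\gamma(t).\]
Integrating over $[T,T']$ and letting $T'\to\infty$ gives
$\int^\infty|\lambda-\gamma|<\infty$, as required.
\end{proof}

\subsection{Short tail}
Here we assume:
\begin{itemize}
\item[(A)] $\mu(t)\to0$, and there is a $C^3$ function $U$ such that
\[V-U,\qquad U''',\qquad U''/U,\qquad(U'/U)^2,\qquad U'/U^2\]
are all summable.
\end{itemize}
Monotonicity is not required. Usually one takes $U=V$, for example when
$V(t)=t^\beta$ with $0<\beta\le2$.

\begin{Th}\label{thm:A}
Under {\rm(A)} there is a positive continuous $\ell$-periodic function $\psi$ such
that
\[\PP(D>t)\ \sim\ \psi\Bigl(t+\int_{t_0}^t\frac{\dd s}{\ell\gamma(s)}\Bigr)\,
\frac{\sqrt{\mu(t)}}{V(t)}\,
\exp\Bigl\{-\Gamma(t)-\frac{\ell\,U'(t)}{12}\Bigr\}.\]
If $\int^\infty V(t)^{-2}\,\dd t=\infty$, then $\psi$ is constant.
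\end{Th}

The picture behind this is as follows. Given that there is no gap, the distance
between successive epochs near $t$ falls short of $\ell$ by an approximately
exponential amount with mean $1/\gamma(t)$. The means add up to the drift in the
argument of $\psi$. The variances add up to a multiple of $\int V^{-2}$, and this
decides whether the positions modulo $\ell$ become uniform.

The proof needs two lemmas. Call a Markov kernel $Q$ \emph{descending} if, for
all large $t$, the law $Q(t,\cdot)$ has a non-increasing density on $[t-1,t]$. For
the chain started at $t>T$, with $T$ large, let $Z_T\in(T-1,T]$ be its first
position not exceeding $T$.

\begin{Lemma}\label{lem:chain}
Let $Q$ be descending and $\epsilon\ge0$. If $u$ is bounded on $[T-1,t]$ and
$u-Qu\le\epsilon$ on $(T,t]$, then
\[u(t)-\EE_tu(Z_T)\ \le\ 4\sum_n\ \sup_{[n,n+1)\cap(T,t]}\epsilon,\]
where the sum is over the non-empty intersections.
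\end{Lemma}
\begin{proof}
Each step has length at least $1/2$ with probability at least $1/2$, and after two
such steps the chain has left $[n,n+1)$ for good. So the expected number of visits
to this interval is at most $4$. Now apply Dynkin's formula.
\end{proof}

For $w>0$ let $Y_w$ have density $\e^{\kappa(w)-wy}$ on $[0,1]$. Then
$\operatorname{Var}Y_w\le w^{-2}$, and as $\sigma=1/w\to0$,
\begin{equation}\label{eq:moments}
\EE Y_w=\sigma+\Oh(\sigma^3),\quad
\EE(Y_w-\sigma)^2=\sigma^2+\Oh(\sigma^3),\quad
\EE Y_w^3=\Oh(\sigma^3).
\end{equation}

\begin{Lemma}\label{lem:key}
Let $w(t)\to\infty$ be $C^1$, put $\sigma=1/w$, and assume that $\sigma'$ is
summable. Define
\[Qu(t)=\EE u\bigl(t-1+Y_{w(t-1)}\bigr),\qquad
\tau(t)=\int_{t_0}^t\frac{\dd s}{1-\sigma(s)},\qquad
v(t)=\int_{t_0}^t\sigma(s)^2\,\dd s.\]
Let $h$ be bounded and locally Lipschitz on $[t_0,\infty)$, with $h-Qh$ summable.
Then $h$ is uniformly continuous, and:\\
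{\rm(i)} If $v(\infty)=\infty$, then $h(t)$ converges as $t\to\infty$.\\
{\rm(ii)} If $v(\infty)<\infty$, then $h(t)=\psi(\tau(t))+\oh(1)$ for a continuous
$1$-periodic $\psi$. Moreover,
$\sup_{t>T}\EE_t\bigl|\e^{2\pi\ii\tau(Z_T)}-\e^{2\pi\ii\tau(t)}\bigr|^2\to0$ as
$T\to\infty$.
\end{Lemma}
\begin{proof}
Lemma~\ref{lem:chain} applied to $\pm h$ gives
\begin{equation}\label{eq:harm}
\sup_{t>T}|h(t)-\EE_th(Z_T)|\to0,\qquad T\to\infty.
\end{equation}

\emph{Step 1: uniform continuity.} On $[T-1,T]$ put $b(s)=h(s)+c_T(s-T)$, with
$c_T$ chosen so that $b(T)=Qb(T)$. As $\EE Y_w\le1/2$, we have
$|c_T|\le2|h(T)-Qh(T)|\to0$. Extend $b$ by $b(t)=\EE_tb(Z_T)$ for $t>T$. Then
$\sup_{t\ge T-1}|b(t)-h(t)|\to0$ by \eqref{eq:harm}, so it suffices to show that
$b$ is Lipschitz for each large $T$.

The function $b$ is bounded and $b=Qb$ on $[T,\infty)$. Hence it is locally
Lipschitz on $[T-1,\infty)$ and $C^1$ on $(T,\infty)$, where
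\[b'(s)=Qb'(s)-w'(s-1)\operatorname{Cov}\bigl(b(s-1+Y),Y\bigr),
\qquad Y=Y_{w(s-1)}.\]
Let $L(t)$ be the Lipschitz constant of $b$ on $[T-1,t]$. For $s\le t$ the
covariance is at most $L(t)\operatorname{Var}Y$ in absolute value, so
$|b'(s)-Qb'(s)|\le L(t)|\sigma'(s-1)|$. For large $T$, Lemma~\ref{lem:chain} gives
$L(t)\le L(T)+L(t)/2$. Thus $L(t)\le2L(T)$ for all $t$.

\emph{Step 2: the law of $\tau(Z_T)$ modulo $1$.} Fix an integer $k$ and let
\[u(s)=\exp\bigl\{2\pi\ii k\tau(s)-2\pi^2k^2\bigl(v(s)-v(T)\bigr)\bigr\}.\]
The function $d(s)=\sup_{[s-1,s]}|\sigma'|$ is summable. Writing
$\sigma=\sigma(s-1)$, we have for $y\in[0,1]$
\begin{align*}
\tau(s-1+y)-\tau(s)&=-1+\frac{y-\sigma}{1-\sigma}+\Oh(d(s)),\\
v(s-1+y)-v(s)&=-\sigma^2(1-y)+\Oh(d(s)).
\end{align*}
By \eqref{eq:moments} and Taylor's formula, the terms of order $\sigma^2$ cancel
in
\begin{align*}
\frac{Qu(s)}{u(s)}&=\EE\exp\Bigl\{2\pi\ii k\frac{Y-\sigma}{1-\sigma}
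+2\pi^2k^2\sigma^2(1-Y)\Bigr\}+\Oh(d(s))\\
&=1+\Oh\bigl(\sigma^3+d(s)\bigr).
\end{align*}
For large $T$ we have $|u|\le2$ on $[T-1,\infty)$. Since $\sigma'$ is summable,
the sum in Lemma~\ref{lem:chain} for $\epsilon(s)=\sigma(s-1)^3$ is at most
$\bigl(v(t)-v(T)+\Oh(1)\bigr)\sup_{s\ge T-1}\sigma(s)$. Apply that lemma to the
real and imaginary parts of $\pm u$. For any fixed $R$ we get, as $T\to\infty$,
\begin{equation}\label{eq:fourier}
\EE_t\e^{2\pi\ii k\tau(Z_T)}=
\e^{2\pi\ii k\tau(t)-2\pi^2k^2(v(t)-v(T))}+\oh(1),
\end{equation}
uniformly over $t>T$ with $v(t)-v(T)\le R$.

\emph{Step 3: conclusion.} Define a continuous $1$-periodic function $\psi_T$ by
\[\psi_T\bigl(\tau(T)-x\bigr)=h(T-x)+x\bigl(h(T)-h(T-1)\bigr),\qquad x\in[0,1].\]
By Step~1 these functions are uniformly bounded and equicontinuous, and
$h(T)=Qh(T)+\oh(1)=h(T-1)+\oh(1)$. As $\tau'\to1$, it follows that
$h=\psi_T\circ\tau+\oh(1)$ uniformly on $[T-1,T]$. The Fej\'er means of $\psi_T$
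converge to $\psi_T$ in supremum norm, uniformly in $T$. So \eqref{eq:harm} and
\eqref{eq:fourier} give
\begin{equation}\label{eq:heat}
h(t)=\EE\,\psi_T\Bigl(\tau(t)+\xi\sqrt{v(t)-v(T)}\Bigr)+\oh(1)
\end{equation}
with the same uniformity, where $\xi$ is standard normal.

In case (ii), \eqref{eq:heat} shows that
$\sup_{t>T}|h(t)-\psi_T(\tau(t))|\to0$. We take for $\psi$ a uniform
subsequential limit of $\psi_T$. The last assertion is \eqref{eq:fourier} with
$k=1$.

In case (i), let $R\ge2$ and choose $T'$ with $v(T')=v(T)+R$. For
$t\in[T'-1,T']$, the normal variable in \eqref{eq:heat} has density
$1+\Oh(\e^{-R})$ modulo $1$. Hence
$h(t)=\int_0^1\psi_T+\Oh(\e^{-R})+\oh(1)$ on this interval. By \eqref{eq:harm} at
level $T'$, the same holds for all $t>T'$. Thus
$\limsup h-\liminf h=\Oh(\e^{-R})$, and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We construct an approximate solution $\e^{-S}$ of \eqref{eq:volterra} and apply
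Lemma~\ref{lem:key} to the quotient.

Let $G=K^{-1}(U)$. As $w\to\infty$ we have $\kappa'(w)=w^{-1}+\Oh(w^{-2})$,
$\kappa''(w)=\Oh(w^{-2})$ and $\kappa'''(w)=\Oh(w^{-3})$. Hence $G\sim U$,
$G'=U'(1+\Oh(1/U))$, and
\[G''=\Oh\Bigl(|U''|+\frac{U'^2}{U^2}\Bigr),\qquad
G'''=\Oh\Bigl(|U'''|+\frac{|U'U''|}{U^2}+\frac{|U'|^3}{U^3}\Bigr).\]
So $G-g$, $G'''$, $G''/G$, $(G'/G)^2$ and $G'/G^2$ are summable. In particular,
$G(t+y)\sim G(t)$ uniformly in $|y|\le1$. Put
\[S(t)=\int_{t_0}^tG+\frac{G(t)}2+\frac{G'(t)}{12}-\frac12\log G(t),\qquad
w=S'=G+\frac{G'}2+\frac{G''}{12}-\frac{G'}{2G}.\]
Then $w\sim G$ and $w'/w^2$ is summable, so we may use the notation of
Lemma~\ref{lem:key} and its proof. Taylor expansion at $t$ gives
\begin{align*}
S(t)-S(t-1)&=G(t)-\frac{G'(t)}{2G(t)}+\Err,\\
w(t-1)&=G(t)-\tfrac12G'(t)+G(t)\Err;
\end{align*}
in the first line $G''$ has coefficient $\frac16-\frac14+\frac1{12}=0$. The second
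line implies $\kappa(w(t-1))=\kappa(G(t))-G'(t)/(2G(t))+\Err$. Subtracting,
\begin{equation}\label{eq:S}
S(t)-S(t-1)-\kappa(w(t-1))=K(G(t))+\Err=U(t)+\Err.
\end{equation}

Write $\sigma=\sigma(t-1)$ and $d=d(t)$. For $y\in[0,1]$ we have
$|\sigma(t-1+y)-\sigma|\le yd$. If $d>0$, both $\e^{S(t-1)-S(t-1+y)}$ and
$\e^{-y/\sigma}$ therefore lie between
\[(1-yd/\sigma)_+^{1/d}\quad\text{and}\quad(1+yd/\sigma)^{-1/d},\]
and if $d=0$ they are equal. The two bounds have integrals $\sigma/(1+d)$ and
$\sigma/(1-d)$ over $y>0$. So the $L^1[0,1]$ distance between the two functions is
$\Oh(\sigma d)$, whereas
$\int_0^1\e^{-y/\sigma}\dd y=\e^{-\kappa(w(t-1))}\sim\sigma$. With \eqref{eq:S}
this gives
\begin{equation}\label{eq:intS}
\int_{t-1}^t\e^{-S}=\e^{-S(t-1)-\kappa(w(t-1))+\Err}=\e^{U(t)-S(t)+\Err}.
\end{equation}
It also shows that the descending kernel $Q_S$, with density proportional to
$\e^{-S}$ on $[t-1,t]$, is at a summable total variation distance from $Q$.

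The function $h=F\e^{S-U}$ is positive and locally Lipschitz for large $t$, and
$f=h\,\e^{-S}\e^{U-V}$. By Proposition~\ref{prop:volterra} and \eqref{eq:intS},
\begin{equation}\label{eq:h}
h=\e^{\Err}Q_Sh.
\end{equation}
Jensen's inequality gives $-\log h\le Q_S(-\log h)+|\Err|$, so $h$ is bounded away
from $0$ by Lemma~\ref{lem:chain}. With $h^*(t)=\sup_{[T-1,t]}h$ we also have
$h-Q_Sh\le|\Err|h^*(t)$ on $(T,t]$. For large $T$ the same lemma yields
$h^*(t)\le h^*(T)+h^*(t)/2$. Thus $h$ is bounded, $h-Qh$ is summable, and
Lemma~\ref{lem:key} applies.

Uniform continuity gives $Q_Sh(t+1)=h(t)+\oh(1)$. Hence by \eqref{eq:intS}
\[\int_t^{t+1}f\ \sim\ h(t)\frac{\e^{-S(t)}}{G(t)}\ \sim\
h(t)\frac{\sqrt{\mu(t)}}{V(t)}
\exp\Bigl\{-\int_{t_0}^tG-\frac{U'(t)}{12}\Bigr\},\]
where we used $G\e^{-G}\sim\mu$ and $G'=U'+\oh(1)$. Insert this in
\eqref{eq:volterra}, and note that $M(0,t+1)+\int_{t_0}^tG-\Gamma(t)$ converges.

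Since $\sigma\sim1/V$, the function $h$ has a positive limit if
$\int^\infty V^{-2}=\infty$. Otherwise $h\sim\psi\circ\tau$ with $\psi>0$. In this
case
\[\tau'-1-1/\gamma=\Oh\bigl((1+|G'|+|G''|)/G^2\bigr)\]
is integrable, so a translate of $\psi$ has the stated property.
\end{proof}

\begin{Rem}\label{rem:step}\rm
Formula \eqref{eq:intro} does not extend to all non-increasing rates. Take
$\ell=1$. Let $\mu$ be a positive step function on $[0,T)$ and equal to a small
constant $m$ afterwards, with $g=K^{-1}(-\log m)$. By \eqref{eq:volterra},
$f(T+s)\e^{gs}$ solves a renewal equation with the probability density
$m\e^{gy}$ on $[0,1]$. Its free term is at least $c(1-s)m\e^{gs}$ on $[0,1]$,
where $c=\inf_{[T-1,T)}f$ does not depend on $m$. By the key renewal theorem, the
limit of the solution is at least $c\,\EE Y_g$. Hence
$\lim_t\PP(D>t)\e^{\Gamma(t)}\ge c'/g^2$, with $c'>0$ independent of $m$.

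Choose $m$ small, keep it for a long time, and repeat. This produces a
non-increasing $\mu\to0$ with $\PP(D>t)\e^{\Gamma(t)}\ge V(t)^{-3}$ along a
sequence $t\to\infty$. There \eqref{eq:intro} is wrong by a factor of at least
$\mu(t)^{-1/2+\oh(1)}$.\halmoss
\end{Rem}

\subsection{Very short tail}
Condition (A) restricts the speed at which $\mu$ may decay. The next condition
overlaps with it and allows, for example, $V(t)=t^\beta$ with any $\beta>1$, or
$V(t)=\exp\exp t$.
\begin{itemize}
\item[(B)] On $[t_0,\infty)$ the function $V$ is $C^2$ and convex,
$V'(t)\ge t^\delta$ for some $\delta\in(0,1]$, and
$tV''(t)=\Oh\bigl(V'(t)^{1+\epsilon}\bigr)$ for every $\epsilon>0$.
\end{itemize}
Below, sums and products run over the integers $k\ge0$ with $t-k\ell\ge t_0$.

\begin{Th}\label{thm:B}
Assume {\rm(B)} and put $W(t)=\sum_kV'(t-k\ell)$. Then there is an
$\ell$-periodic function $\psi$, bounded away from $0$ and $\infty$, such that
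\[\PP(D>t)\ \sim\ \psi(t)\prod_k\frac{\mu(t-k\ell)}{W(t-k\ell)}.\]
\end{Th}
\begin{proof}
By Proposition~\ref{prop:volterra},
$\PP(D>t)/\PP(D>t-1)=\e^{-M(t,t+1)}\mu(t)/\lambda(t)$. It is enough to prove
\begin{equation}\label{eq:hazard}
\lambda(t)=W(t)\bigl(1+\Oh(t^{-1-\delta/2})\bigr).
\end{equation}
Indeed, the quotient $h(t)$ of $\PP(D>t)$ and the product then satisfies
$h(t)/h(t-1)=1+\Oh(t^{-1-\delta/2})$. So $\log h(t+n)$ converges as $n\to\infty$,
uniformly for $t$ in a unit interval, to a bounded function.

Let $u=-f'/f$, which is continuous for large $t$, and $\alpha=V'-\mu$. Since
$F'(t)=f(t)-f(t-1)$, we have
\begin{equation}\label{eq:system}
u(t+1)=\alpha(t+1)+\lambda(t),\qquad
\frac1{\lambda(t)}=\int_0^1\exp\Bigl\{-\int_t^{t+y}u\Bigr\}\dd y.
\end{equation}
We compare $u$ with
\[H(t)=\alpha(t_0)(t-t_0)+\sum_k\bigl(\alpha(t-k)-\alpha(t_0)\bigr).\]
As $t_0$ is large, $\alpha$ is positive and non-decreasing. So $H$ is continuous,
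piecewise $C^1$ and non-decreasing, and
\[H(t+1)=H(t)+\alpha(t+1),\qquad H(t)=W(t)+\Oh(1),\qquad
W(t)\ge ct^{1+\delta}.\]

\emph{Lower bound.} Fix a large $T$ and choose $C_0$ with $u>H-C_0$ on
$[T,T+1]$. Suppose that this inequality first fails at $t+1$. Then
$u\ge H(t)-C_0$ on $[t,t+1]$, so \eqref{eq:system} gives $\lambda(t)>H(t)-C_0$
and $u(t+1)>H(t+1)-C_0$, a contradiction. Hence
\begin{equation}\label{eq:lower}
u>H-C_0\quad\text{and}\quad\lambda>H-C_0\qquad\text{on }[T,\infty).
\end{equation}

\emph{Upper bound.} Take $\epsilon=\delta/20$. By (B),
$\alpha'=V''+\mu V'=\Oh\bigl((V')^{1+\epsilon}/t\bigr)$. The sequences $V'(t-k)$
and $1/(t-k)$ are oppositely ordered, so Chebyshev's sum inequality gives
\[H'(t)\le\alpha(t_0)+CW(t)^\epsilon\sum_k\frac{V'(t-k)}{t-k}
=\Oh\Bigl(H(t)^{1+\epsilon}\,\frac{\log t}t\Bigr).\]
Put $\eta=H(t)^{\epsilon-1}$ and $\Delta(t)=(tH(t))^{2\epsilon}$. Since
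$(H^{-\epsilon})'$ is bounded for large $t$ and $\eta=\oh(H(t)^{-\epsilon})$, we
have $H(t+\eta)\sim H(t)$. Consequently
$H(t+\eta)-H(t)=\oh(\Delta(t)/t)$.

Suppose that $u\le H+C_1\Delta$ on $[t,t+\eta]$, where $C_1\ge1$, and let $m$ be
the value of $H+C_1\Delta$ at $t+\eta$. Restrict the integral in
\eqref{eq:system} to $y\le\eta$. As $x/(\e^{x\eta}-1)$ decreases in $x$,
\[\lambda(t)\le m+\frac m{\e^{m\eta}-1}
\le m+\frac{H(t)}{\exp\{H(t)^\epsilon\}-1}.\]
Thus
\begin{equation}\label{eq:upper}
\lambda(t)\le H(t)+C_1\Delta(t+\eta)+\oh\bigl(\Delta(t)/t\bigr),
\end{equation}
where the last term does not depend on $C_1$. For large $t$ we have $\eta\le1/2$
and $\Delta(t+1)-\Delta(t+\eta)\ge\epsilon\Delta(t)/(2t)$. So there is a $T$,
independent of $C_1$, such that for $t\ge T$ the bound \eqref{eq:upper} implies
$u(t+1)\le H(t+1)+C_1\Delta(t+1)$.

Choose $C_1$ with $u\le H+C_1\Delta$ on $[T,T+1]$. By induction in steps of
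$1/2$, this inequality and \eqref{eq:upper} hold for all $t\ge T$. With
\eqref{eq:lower} we get $\lambda=W+\Oh(\Delta)$. Finally,
$\Delta/W=\Oh(t^{-1-\delta+6\epsilon})$, which proves \eqref{eq:hazard}.
\end{proof}

\subsection{Particular rates}
A function is \emph{logarithmico-exponential} if it is built from $t$ and real
constants by finitely many real algebraic operations, $\exp$ and $\log$. This
class is closed under differentiation, and each of its members is eventually
monotone by Hardy's theorem \cite{Hardy}.

\begin{Cor}\label{cor:classes}
{\rm(i)} If $\mu(t)\to0$ is eventually log-convex, then {\rm(A)} and
\eqref{eq:intro} hold.\\
{\rm(ii)} If $\mu$ is logarithmico-exponential for large $t$, then
Proposition~\ref{prop:long}, Theorem~\ref{thm:A} with $U=V$, or
Theorem~\ref{thm:B} applies.
\end{Cor}
\begin{proof}
(i) Here $V$ is eventually concave and increasing. Let $U$ be its convolution with
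a smooth even probability density supported in $(-1,1)$. Then $V-U$, $U''$ and
$U'''$ are $\Oh\bigl(V'(t-1)-V'(t+1)\bigr)$, with $V'$ the right derivative, and
this is summable by telescoping. As $U$ is concave and increasing,
$U'/U=\Oh(1/t)$, and $U'/U^2$ is non-increasing and integrable. So (A) holds.
Moreover, $U'$ converges, so that $\e^{-U'/12}$ can be absorbed in $\psi$.

(ii) The rate is eventually monotone, so we may assume $\mu\to0$. All limits needed
for l'H\^opital's rule exist by Hardy's theorem. If $V=\Oh(t^{3/2})$, the rule
gives $V''\to0$ and $V'/V=\Oh(1/t)$. Then $V'''$, $V'/V^2$ and
$V''/V-(V'/V)^2$ are eventually monotone derivatives of convergent functions, hence
summable, and (A) holds. Otherwise $V/t^{3/2}\to\infty$, so $V'/t^{1/2}\to\infty$
and eventually $V''>0$. The function $V''/(V')^{1+\epsilon}$ is integrable and
eventually monotone, hence $\oh(1/t)$, and (B) holds.
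\end{proof}

The first three parts of the next result sharpen \cite[Cor.~5.2]{AIR}.

\begin{Cor}\label{cor:examples}
Let $a,b>0$, and let $\mu(t)$ have the stated form for large $t$.\\[1mm]
{\rm(i)} If $\mu(t)=a\log^{-b}t$, then
$\PP(D>t)\sim C(\log t)^{-b/2}(\log\log t)^{-1}\e^{-\Gamma(t)}$.\\[1mm]
{\rm(ii)} If $\mu(t)=at^{-b}$, then
$\PP(D>t)\sim Ct^{-b/2}(\log t)^{-1}\e^{-\Gamma(t)}$.\\[1mm]
{\rm(iii)} If $\ell=1$ and $\mu(t)=a\e^{-bt}$, then for a positive continuous
$1$-periodic $\psi$,
\[\PP(D>t)\ \sim\ \frac{\psi(t+b^{-1}\log t)}{t}
\exp\Bigl\{-\frac{\gamma(t)^2}{2b}+\frac{\gamma(t)}b-\frac{bt}2\Bigr\}.\]
{\rm(iv)} If $\mu(t)=\e^{-t^b}$ with $b\le1/2$, then
$\PP(D>t)\sim Ct^{-b}\e^{-t^b/2-\Gamma(t)}$.
\end{Cor}
\begin{proof}
All four rates are eventually log-convex, and $\int^\infty V^{-2}=\infty$ except in
(iii). There $b\,\dd t=K'(g)\,\dd g$ with $K'(g)=1-1/g+\Oh(\e^{-g})$. So, up to
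convergent terms, $\Gamma=(\gamma^2/2-\gamma)/b$ and
$\int^t\dd s/\gamma(s)=b^{-1}\log t$.
\end{proof}

\section{When is the initial shape of the rate forgotten?}\label{sec:memory}
Changing $\mu$ on a bounded interval multiplies the tail by a factor which stays
bounded away from $0$ and $\infty$. In the setting of
Proposition~\ref{prop:long} this factor converges. For vanishing rates there is a
sharp transition, which for $\mu(t)=\e^{-t^b}$ occurs at $b=1/2$.

\begin{Th}\label{thm:memory}
Assume {\rm(A)} or {\rm(B)}. Then $\PP(\tilde D>t)/\PP(D>t)$ converges for every
rate $\tilde\mu$ which agrees with $\mu$ for large $t$ if and only if
\[\int^\infty\frac{\dd t}{\log^2\mu(t)}=\infty.\]
\end{Th}

In particular, whenever the integral converges, the function $\psi$ in
Theorem~\ref{thm:A} is non-constant for some initial shape of the rate.

\begin{proof}
If the integral diverges, then (B) fails, and Theorem~\ref{thm:A} applies to both
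rates with constant $\psi$.

Suppose that it converges. Let $a(s)=2+\cos2\pi\tau(s)$, where $\tau$ is as in the
proof of Theorem~\ref{thm:A} under (A), and $\tau(s)=s$ under (B). For a large $T$
put $\tilde f=f$ on $[0,T-1]$ and $\tilde f=af$ on $(T-1,T]$. Define
$\tilde\mu(s)=\tilde f(s)/\int_{s-1}^s\tilde f$ on $(T-1,T]$, and $\tilde\mu=\mu$
elsewhere. By Lemma~\ref{lem:comp}, $\tilde f$ agrees on $[0,T]$ with the function
which Section~\ref{sec:first} associates with $\tilde\mu$, and we extend it
accordingly. The same lemma shows that $r=\tilde f/f$ takes values in $[1,3]$. For
$t>T$, the ratio $\PP(\tilde D>t-1)/\PP(D>t-1)$ is a constant multiple of $r(t)$.
Since $a$ oscillates between $1$ and $3$, it suffices to show that
\begin{equation}\label{eq:memory}
\sup_{t>T}|r(t)-a(t)|\to0,\qquad T\to\infty.
\end{equation}

Under (A), the function $rh$ satisfies \eqref{eq:h} on $(T,\infty)$, with a
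summable bound for the error which does not depend on $T$. By
Lemmas~\ref{lem:chain} and \ref{lem:key}(ii) and \eqref{eq:harm},
\[r(t)h(t)=\EE_t\bigl[a(Z_T)h(Z_T)\bigr]+\oh(1)=a(t)h(t)+\oh(1)\]
uniformly in $t>T$. As $h$ is bounded away from $0$, \eqref{eq:memory} follows.

Under (B), let $Q_f$ have density proportional to $f$ on $[t-1,t]$, so that
$r=Q_fr$ on $(T,\infty)$. By \eqref{eq:lower} this kernel is descending, and
$Q_f(t,\cdot)$ has mean $t-1+\Oh(t^{-1-\delta})$. Since $a$ is Lipschitz and
$1$-periodic, $a-Q_fa$ is summable. Now Lemma~\ref{lem:chain} applied to
$\pm(r-a)$ gives \eqref{eq:memory}.
\end{proof}

\section{Translation to RESTART problems}\label{sec:restart}
Interpret the epochs as failures, so that $X=D+\ell$ is the total time spent on a
task of size $\ell$. Let $\mu\to0$ be eventually log-convex with
$\int^\infty V^{-2}=\infty$. Then $V'\to0$, so $\mu(t-\ell)\sim\mu(t)$ and
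$\Gamma(t)-\Gamma(t-\ell)=\ell\gamma(t)+\oh(1)$. Moreover,
$\e^{\ell\gamma}\sim\gamma/\mu\sim V/(\ell\mu)$. The logarithm in
\eqref{eq:intro} therefore cancels, leaving
\begin{equation}\label{eq:X}
\PP(X>t)\ \sim\ C\mu(t)^{-1/2}\e^{-\Gamma(t)}.
\end{equation}

In the second model of \cite[Sec.~6]{AIR}, failures occur at a constant rate
$\mu^*$ and work proceeds at speed $r(t)$. With $R(t)=\int_0^tr$, the total time is
$X^*=R^{-1}(X)$, where $X$ corresponds to the rate given by
$\mu(R(t))=\mu^*/r(t)$. We obtain the exact form of \cite[Cor.~6.1(ii)]{AIR}.

\begin{Cor}
If $r(t)=at^b$ with $a,b>0$, then
\[\PP(X^*>t)\ \sim\ Ct^{b/2}
\exp\Bigl\{-\int_1^t\gamma^*(s)r(s)\,\dd s\Bigr\},\]
where $\gamma^*(s)$ is the root of \eqref{eq:gamma} for the rate $\mu^*/r(s)$.
\end{Cor}
\begin{proof}
Here $\mu(t)=ct^{-b/(b+1)}$, so \eqref{eq:X} applies. Evaluate it at $R(t)$ and
change variables in $\Gamma$.
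\end{proof}

\end{document}
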